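# Tachyons, Moduli Spaces and Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been suggested that string theory might predict low energy supersymmetry because moduli spaces without it typically contain tachyons. We test this on a large class of classical heterotic ground states, exactly in $\alpha'$. Every supersymmetric vacuum whose gauge algebra contains $so(8)\oplus e_8$ at level one has a twin with no tachyon and with supersymmetry broken at the string scale. This covers every $(2,2)$ Calabi–Yau vacuum throughout its moduli space, including three-family models. For four dimensional parents with unbroken $E_8\times E_8$ we settle the question on all branches: the twin can be deformed to a tachyonic vacuum if and only if the parent has extended supersymmetry.

## 1. Introduction

Four decades of string phenomenology have not produced a derivation of low energy supersymmetry. Dine [1] proposed a way to attempt one: survey broad classes of classical ground states, and show that the moduli spaces without supersymmetry are inconsistent. The first symptom on his list is that such a space typically has a tachyonic region. He left open whether this could be made into an argument.

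Later work has largely supported his observation:

* The $SO(16)\times SO(16)$ string [2] has no tachyon in ten dimensions. On a torus, its Wilson lines lead to tachyonic regions [3, 4].
* Vacua which cannot be deformed to tachyonic ones have been sought by removing the neutral moduli [5, 6, 7]. As noted in [6], charged flat directions are then hard to exclude without knowing the full potential. Asymmetric Scherk–Schwarz models can be tachyon-free for all radii [8].
* On Calabi–Yau spaces, the $SO(16)\times SO(16)$ string is known to be tachyon-free at certain orbifold points [9, 10], and at large radius to lowest order in $\alpha'$ [10, 11]. Other orbifolds do have tachyons [10]. The question beyond these approximations was raised in [12].

Here we will establish three results.

* **(A)** Suppose the left-moving currents of a supersymmetric heterotic vacuum in $4\le D\le 10$ dimensions include $so(n)\oplus e_8$ at level one, with $n$ even. Then it has a non-supersymmetric $Z_2$ orbifold, its *twin*, in which every state obeys
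$$\alpha' M^2\ \ge\ \min\Big\{0,\ \frac{n-8}{4}\Big\}.$$
There is thus no tachyon for $n\ge8$. For $n<8$ the bound can be attained.
* **(B)** The twin of a four dimensional $N=1$ vacuum with gauge algebra containing $e_6\oplus e_8$ at level one has the same net number of families as its parent. All its twisted bosons have $\alpha'M^2\ge 2/3$, and its tree level potential is non-negative near the vacuum. This holds at every point of every $(2,2)$ Calabi–Yau moduli space.
* **(C)** Suppose a four dimensional parent has unbroken $E_8\times E_8$ at level one. The entire classical moduli space of its twin is free of tachyons if and only if the parent has exactly $N=1$ supersymmetry.

To my knowledge, (C) gives the first oriented closed string vacua without supersymmetry that have a decompactification limit and are shown to be tachyon-free on every branch.

The twist we use is that of [2]. Its application after Calabi–Yau compactification appears in [11]. What is new are the exact bounds and the control of the whole moduli space.

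Throughout, a vacuum means Minkowski space times a compact unitary $(0,1)$ superconformal theory. Its classical moduli space is everything reachable by a continuous path of such theories, generated locally by exactly marginal operators. A path may change branch and may Higgs the gauge group. All statements are at string tree level.

Section 2 constructs the twins and proves (A). Section 3 treats Calabi–Yau vacua, and section 4 proves (C). Section 5 asks what remains of the case for supersymmetry.

## 2. Non-supersymmetric Twins

### 2.1 The Construction

We work in light cone gauge, where
$$\alpha'M^2=4(L_0-1)=4\big(\bar L_0-\tfrac12\big).$$
Before the GSO projection the parent has four sectors. We call the Neveu–Schwarz and Ramond sectors which are kept $V$ and $S$, and those which are discarded $O$ and $C$.

Let $P$ be the charge under a set of commuting left-moving currents, normalized so that level one roots have $P^2=2$. For each sector $X$ define
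$$X(\tau,z)=\tau_2^{1-D/2}\,{\rm Tr}_X\, e^{2\pi i z\cdot P}\,q^{L_0-1}\bar q^{\,\bar L_0-1/2}.$$
These traces are combinations of the four spin structures, and transform as they do in ten dimensions. Under $\tau\to\tau+1$, $O$ changes sign and the others are fixed. Under $(\tau,z)\to(-1/\tau,z/\tau)$, up to the common factor $e^{i\pi z^2/\tau}$,
$$V-S\to V-S,\qquad V+S\leftrightarrow O-C,\qquad O+C\to O+C. \tag{1}$$

Now choose a vector $\delta$ with $\delta^2=2$ such that $2\delta\cdot P$ is an integer for every state. Then $g=e^{2\pi i\delta\cdot P}$ has order two. Put
$$X_{kl}(\tau)=q^{k^2}X\big(\tau,(k\tau+l)\delta\big).$$
This is the trace with $g^l$ inserted, after the charges have been shifted by $k\delta$ and $L_0$ by $k\,\delta\cdot P+k^2$. It depends on $l$ only modulo 2.

Under $\tau\to\tau+1$ the labels change as $(k,l)\to(k,l+k)$. Under $\tau\to-1/\tau$ they change as $(k,l)\to(l,-k)$. No additional phase arises, because
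$$e^{-2\pi ik^2/\tau}\,e^{2\pi i(l\tau-k)^2/\tau}=q^{l^2}.$$

The twin is the orbifold by $(-1)^Fg$, with partition function
$$Z=\tfrac12\Big[(V-S)_{00}+(V+S)_{01}+(O-C)_{10}-(O+C)_{11}\Big]. \tag{2}$$
The transformation $\tau\to\tau+1$ exchanges the last two terms, and by (1), $\tau\to-1/\tau$ exchanges the middle two. The remaining terms are fixed in each case, so $Z$ is modular invariant. For a cyclic orbifold, this level matching also gives consistency at higher genus [13].

The spectrum can be read from (2):

| | Bosons | Fermions |
|---|---|---|
| Untwisted | $V$, with $g=+1$ | $S$, with $g=-1$ |
| Twisted, $P\to P+\delta$ | $O$, with $g=-1$ | $C$, with $g=+1$ |

Three of these four entries cannot contain a tachyon. The fermions lie in Ramond sectors, where $\bar L_0-\frac12=\bar G_0^2\ge0$. The untwisted bosons belong to the parent, where supersymmetry makes them degenerate with fermions. Only the twisted bosons need to be examined.

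### 2.2 A Bound on the Masses

The quantity $L_0-P^2/2$ is the weight of a state in the coset by the chosen currents. Unitarity makes it non-negative, and the shift does not change it. Every twisted state therefore satisfies
$$L_0\ge\tfrac12(P+\delta)^2. \tag{3}$$

Let the currents be the Cartan currents of $so(n)\oplus e_8$, with $n=2m$, and write $P=(P_1;P_2)$. The $m$ entries of $P_1$ are all integers or all half-odd-integers. The vector $P_2$ lies in the $E_8$ lattice, so its eight entries are either integers with even sum or half-odd-integers. Take
$$\delta=(e\,;e),$$
where in each factor $e$ is a unit vector along a coordinate axis. The gauge algebra of the twin then contains $so(n)\oplus so(16)$.

Twisted bosons have $g=-1$, so exactly one of $P_1,P_2$ is half-integral. There are two types:

* **Type I: $P_1$ is half-integral.** Then $(P_1+e)^2\ge m/4$. The integer vector $P_2+e$ has odd sum, so its norm is at least 1. By (3),
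$$L_0\ge \frac n{16}+\frac12,\qquad \alpha'M^2\ge\frac{n-8}{4}. \tag{4}$$
* **Type II: $P_2$ is half-integral.** Then $(P_2+e)^2\ge2$. Hence $L_0\ge1$ and $\alpha'M^2\ge0$.

This proves the bound in (A). It uses no property of the rest of the internal theory beyond unitarity.

Any exactly marginal deformation of the parent which preserves $so(n)\oplus e_8$ is invariant under $g$. It is therefore also a deformation of the twin, and the bound holds over this whole locus.

The twin has no gravitino, since every one of its fermions is charged. For $n\ge8$ we can say more. The table shows that each fermion has a charge of norm at least 1. Helicity $3/2$ requires a transverse oscillator. A left-moving oscillator then gives $L_0\ge3/2$, and a right-moving one gives $\bar L_0\ge 3/2$. All such states have $\alpha'M^2\ge2$, so supersymmetry is broken at the string scale everywhere on the locus, including its asymptotic regions.

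### 2.3 The Bound Cannot Be Improved

Take the $E_8\times E_8$ string on a circle of radius $R$, with $\alpha'=1$. Turn on the Wilson line
$$A=\big((\tfrac12)^{8-m},0^m\,;\,0^8\big),$$
which preserves $so(2m)\oplus e_8$. Let $e$ point along the last axis of each $E_8$. A state with lattice vector $\lambda$, momentum $k$ and winding $w$ has gauge charge $\lambda+wA$ and
$$p_{L,R}=\frac1{\sqrt2}\Big(\frac\kappa R\pm wR\Big),\qquad \kappa=k-A\cdot\lambda-\tfrac12wA^2 .$$

Choose $w=1$, $k=-1$ and
$$\lambda+\delta=\big((-\tfrac12)^{8-m},(\pm\tfrac12)^m\,;\,e\big),$$
with signs such that $\lambda$ lies in the lattice. This is a twisted boson of type I, and $\kappa=-m/8$.

At $R^2=m/8$ we have $p_L=0$, so that $L_0=m/8+1/2$ and $\bar L_0=m/8$. The state is level matched and saturates (4). In particular, the twin with $n=6$ has a tachyon with $\alpha'M^2=-1/2$. This is a tachyon of the familiar kind [3], and it shows that the threshold $n=8$ is sharp.

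## 3. Calabi–Yau Vacua at Any Radius

### 3.1 Grand Unified Twins

Consider the $E_8\times E_8$ string on a Calabi–Yau threefold, with an $SU(3)$ or $SU(4)$ bundle in one $E_8$ and the other unbroken. Result (A) applies with $n=10$. The twin is the $SO(16)\times SO(16)$ string on the same background. It has no tachyon at any value of the Kähler, complex structure or bundle moduli for which the conformal theory exists.

When $e_6$ is unbroken the bound is stronger. This includes every $(2,2)$ theory with $c=9$ and integral charges [14], whether or not it is geometric.

Decompose $e_6\supset so(10)\oplus u(1)$, with $\mathbf{27}=\mathbf{16}_1+\mathbf{10}_{-2}+\mathbf 1_4$. The $u(1)$ charge $Q$ adds $Q^2/24$ to the right side of (3). It is odd for spinor weights, and is $2$ modulo $4$ for weights in the vector class. Hence:

* In type I, $L_0\ge\frac58+\frac1{24}+\frac12=\frac76$.
* In type II with $P_1+e\ne0$, $L_0\ge\frac12+1$.
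* In type II with $P_1=-e$, $L_0\ge\frac4{24}+1=\frac76$.

So every twisted boson has
$$\alpha'M^2\ge\tfrac23 . \tag{5}$$
The bound is uniform, and holds arbitrarily close to singular points such as conifolds.

These twins are chiral. The massless fermions of the parent in spinors of $so(10)$ have $g=-1$, and all survive. A twisted fermion in a spinor of $so(10)$ has $g=+1$, so $P_2$ is also half-integral and $L_0\ge\frac58+1$. Such states are massive. The net number of $\mathbf{16}$'s is therefore that of the parent, which is $|\chi|/2$ for the standard embedding.

### 3.2 Beyond Quadratic Order

A vacuum without tachyons might still be destabilized by a cubic coupling of massless scalars. That does not happen here.

By (5), the massless bosons of the twin are exactly the $g$-even massless bosons of the parent. Their sphere amplitudes are inherited from the parent, so their potential is the restriction of
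$$U=e^K\big(|\mathcal D W|^2-3|W|^2\big)+\tfrac12D^aD^a .$$
This structure was used at leading order in $\alpha'$ in [11]. Here $W$ begins at cubic order, and there is no Fayet–Iliopoulos term at tree level.

Take any curve $\phi(t)$ through the vacuum, given as a power series in $t$. Since $dW/dt=\partial_iW\,\dot\phi^i$ and $W(0)=0$, the superpotential vanishes to higher order in $t$ than its gradient does. The leading term of $U$ along the curve is thus a sum of squares.

Either this term is positive, or $\partial_iW$ and $D^a$ vanish identically and the curve is a supersymmetric flat direction of the parent. This completes the proof of (B).

### 3.3 Three Families with a Wilson Line

Unified gauge symmetry is not essential. The Tian–Yau manifold is the quotient of a Calabi–Yau space by a free action $\theta$ of order three, and has $(h^{1,1},h^{2,1})=(6,9)$ [15]. Use the standard embedding, and accompany $\theta$ by the $so(10)$ Wilson line
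$$A=\tfrac13(1,1,-2,0,0).$$
This is level matched, since $3A^2=2$.

Take $e$ along the last axis. Then $\delta\cdot A=0$, and section 2.1 applies unchanged. The generic gauge algebra of the twin is
$$su(3)\oplus su(2)_L\oplus su(2)_R\oplus u(1)^2\oplus so(16),$$
with three net families of quarks and leptons.

States untwisted by $\theta$ obey (5). In the $\theta^{\pm1}$ sectors, $P_1=p\pm A$ with $p$ a weight of $so(10)$. When $p$ is half-integral, the left-movers of the $(2,2)$ theory are in a Ramond sector and contribute at least $c/24=3/8$ to $L_0$. For the two types we find
$$\text{I:}\quad L_0\ge\tfrac12\big(\tfrac3{36}+\tfrac24\big)+\tfrac38+\tfrac12=\tfrac76,\qquad\qquad \text{II:}\quad L_0\ge\tfrac12\cdot\tfrac39+1=\tfrac76 .$$
So (5) holds over the whole $(2,2)$ moduli space, which has fifteen complex dimensions.

## 4. Can a Tachyon Be Reached on Another Branch?

So far the protection has come from a gauge symmetry, and it could be lost if that symmetry were Higgsed. We now turn to a class in which we can decide whether this is possible.

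Let the parent be $E_8\times E_8$ at level one times an internal theory $I$ with $(c_L,c_R)=(6,9)$. Its twin is $\mathcal F\otimes I$, with a diagonal GSO projection. Here $\mathcal F$ is the chiral fermionic theory with $c=16$ of the $SO(16)\times SO(16)$ string.

Both $P_1$ and $P_2$ now lie in the $E_8$ lattice. For a twisted boson, one shifted charge has norm at least 2 and the other at least 1. Thus
$$\alpha'M^2\ge2 . \tag{6}$$

We will use two results of Banks and Dixon [16]:

* A spacetime supersymmetry of a classical heterotic vacuum survives every exactly marginal deformation. We apply this to each supercharge separately.
* Extended supersymmetry in four dimensions implies that $I$ contains free right-moving superfields. Each consists of a fermion of weights $(0,\frac12)$ and an abelian current.

The second result has a converse. An operator of weights $(0,\frac12)$ has odd $R$-charge, so by unitarity it is a chiral or antichiral primary of charge $\pm1$. Spectral flow turns it into a Ramond ground state with $L_0=0$ and charge $\mp\frac12$. This gives a gravitino in addition to the one built on charges $\pm\frac32$. So the parent has exactly $N=1$ if and only if $I$ has no free right-moving fermion.

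### 4.1 Minimal Supersymmetry

Suppose the parent has $N=1$. Consider any path of vacua starting at its twin. Call a point on the path *good* if it is the twin of an $N=1$ parent with unbroken $E_8\times E_8$. We show that the set of good points is both open and closed.

**It is open.** Deformations are generated by massless scalars, whose superprimaries have weights $(1,\frac12)$. At a good point, (6) shows that all of them are untwisted. Each is then a product of an $E_8\times E_8$ operator of weight 0 or 1 with an operator of $I$.

Weight 1 would require a $(0,\frac12)$ operator in $I$, and there is none. So every marginal operator lies in $I$. The factor $\mathcal F$ is a spectator to all orders of conformal perturbation theory, and nearby vacua have the form $\mathcal F\otimes I'$.

The same deformation of $I$ is a deformation of the parent, which stays supersymmetric by [16]. A $(0,\frac12)$ operator cannot appear nearby, because the spectrum is discrete and varies continuously. Hence nearby points are good.

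**It is closed.** At a limit of good points, the holomorphic fields of $\mathcal F$ are still holomorphic and have the same operator products. Since $\mathcal F$ has only one irreducible Neveu–Schwarz module, it again splits off as a tensor factor, leaving a theory $I_*$.

The Ramond ground states which give the gravitino persist in the limit, so the parent built on $I_*$ is supersymmetric. If it had extended supersymmetry, then by [16] so would the parents at neighbouring points of the path. That is a contradiction, so the limit point is good.

Every point of the path is therefore good, and by (A) none has a tachyon. We did not need to know the superpotential of $I$, or which of its charged fields have flat directions.

### 4.2 Extended Supersymmetry

Now suppose $I$ has $b\ge1$ free right-moving currents. Together with $a$ left-moving Cartan currents, they define charges $\ell=(\ell_L;\ell_R)$, with norm $\ell^2=\ell_L^2-\ell_R^2$. As usual we take the gauge group to be compact, so that the charges of $I$ in all sectors generate a lattice $\Lambda$ of signature $(a,b)$.

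For $\ell\in\Lambda^*$, the symmetry generated by $\ell$ acts trivially. Modular invariance then implies that shifting all charges by $\ell$ maps the spectrum to itself, as in [17]. Applied to the vacuum, this gives an operator of charge $\ell$ and weights $(\frac12\ell_L^2,\frac12\ell_R^2)$.

Choose such an $\ell$ with negative norm. After doubling it if necessary, $\ell^2=-2r$ with $r$ a positive integer. The operator has integer spin, so it lies in the sector $O$.

Multiply it by the $E_8\times E_8$ exponential with $P=(0;P_2)$, where $P_2$ is half-integral and $(P_2+e)^2=2r$. Such a vector exists. With entries $t_i+\frac12$, the norm of $P_2+e$ is $2+\sum_i t_i(t_i+1)$, and every non-negative integer is a sum of three triangular numbers. Reversing the sign of one entry, if needed, puts $P_2$ in the $E_8$ lattice.

The product has $g=-1$, so after the shift it is a twisted boson of the twin. Its total charge $\Pi=(P+\delta,\ell)$ has
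$$\Pi^2=1+2r-2r=1 .$$

The current–current deformations are exactly marginal. They act on the charges by $O(16+a,b)$ transformations and leave the coset weights unchanged [18]. Since $\Pi^2>0$, one of them makes $\Pi$ purely left-moving.

At that point $(L_0,\bar L_0)=(\frac12,0)$, and the state is a physical tachyon with $\alpha'M^2=-2$. This completes the proof of (C).

### 4.3 An Example with Nine Moduli

Take $T^6/Z_3$, with twist $v=\frac13(1,1,-2)$ and no gauge shift [19]. It is level matched because $3v^2=2$, and it leaves $E_8\times E_8$ unbroken. The untwisted free fermions are projected out. The twisted sectors have $L_0\ge\frac13$ and so supply no new ones. The supersymmetry is therefore exactly $N=1$.

The twin has nine complex Kähler moduli, and at large volume it decompactifies to the ten dimensional $SO(16)\times SO(16)$ string. It also has massless scalars at the fixed points, and further ones at special radii. By section 4.1, no flat direction of any of these fields leads to a tachyon.

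One of the asymmetric orbifolds of [6] also leaves $SO(16)\times SO(16)$ untouched, and is the closest earlier construction. There the neutral moduli were removed on purpose. Result (C) shows that only the free right-moving fermions need to be removed.

## 5. What Is Left of the Argument for Supersymmetry?

Among classical heterotic vacua, tachyons do not single out supersymmetry. Each $(2,2)$ Calabi–Yau moduli space has a non-supersymmetric copy with the same net number of families and no tachyon. For parents with unbroken $E_8\times E_8$, tachyons eliminate precisely the twins of vacua with extended supersymmetry.

Several things have not been shown:

* The vacua of section 4 are not chiral. Their massless fermions lie in the $(\mathbf{128},\mathbf 1)$, $(\mathbf 1,\mathbf{128})$ and $(\mathbf{16},\mathbf{16})$.
* For the chiral twins of section 3.1, (A) gives no guarantee far out on Higgs branches which break $so(8)\oplus so(16)$. A chiral example which is tachyon-free on all branches remains to be found.
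* The one loop potential is free of tachyonic divergences on the moduli spaces we have described, but we have not computed it. It will in general lift the moduli and drive the dilaton.
* Decay to nothing [20], another of the pathologies listed in [1], has not been excluded.

Dine also suggested looking for discrete anomalies. For heterotic strings that possibility has since been ruled out, assuming the Stolz–Teichner conjecture [21]. An argument for low energy supersymmetry along the lines of [1] must therefore rest on something beyond the classical spectrum, such as the quantum potential or vacuum decay. The twins give a concrete setting in which to look for one.
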